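\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, esint}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\no}{\noindent}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\ddb}{i\partial\bar\partial}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Pseudoconvex domains of finite volume]{Pseudoconvex domains of finite volume are measure hyperbolic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Forn\ae ss and Pal showed that an increasing union of balls in $\CC^k$ with vanishing Kobayashi metric, such as a Short $\CC^k$, has infinite volume and trivial Bergman space. The Kobayashi--Eisenman volume of such a domain vanishes identically. We prove that no exhaustion by balls, or by any other model domains, is needed: a pseudoconvex domain whose Kobayashi--Eisenman volume vanishes on a non-pluripolar set has infinite volume, and its $p$-Bergman space is trivial for every $0<p<\infty$. More generally, a Stein manifold with one non-zero integrable pluricanonical form is measure hyperbolic. In particular, pseudoconvex Oka domains have infinite volume, and no Stein domain in a complex torus or a K3 surface is dominable. The proof studies how K\"ahler--Einstein metrics can degenerate along an exhaustion. The last section shows by examples that the hypotheses are needed.
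\end{abstract}

\maketitle

\section{Introduction}
\no
Let $\BB$ be the unit ball in $\CC^k$ and $\DD$ the unit disc. Let $X$ be a connected complex manifold of dimension $k$.

\begin{defn}
In local coordinates at $y\in X$, the {\it Kobayashi--Eisenman volume} of $X$ has the density
\[
E_X(y)=\inf\left\{|\det F'(0)|^{-2}: F:\BB\to X \text{ holomorphic},\ F(0)=y\right\}.
\]
The set $\{E_X=0\}$ is independent of the coordinates. If it has measure zero, then $X$ is {\it measure hyperbolic}, i.e., every non-empty open set has positive Kobayashi--Eisenman volume.
\end{defn}

Suppose that a domain $\Omega\subseteq\CC^k$ is an increasing union of biholomorphic images of $\BB$ and that its Kobayashi metric vanishes identically. Fatou--Bieberbach domains and the Short $\CC^k$'s of \cite{F} are of this kind. Forn\ae ss and Pal \cite{FP1} proved that $\Omega$ has infinite volume and trivial Bergman space. In \cite[Cor.\ 1.10]{FP2} they replaced the balls by bounded domains with a common squeezing constant. The Bergman space of such a union has dimension $0$ or $\infty$, and the volume is infinite if the Kobayashi metric has positive corank. In both settings $\Omega$ is pseudoconvex and the degeneracy of the metric gives $E_\Omega\equiv0$ (see Example 1 in Section \ref{examples}).

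The proof in \cite{FP1} is a change of variables under maps $\BB\to\Omega$ with large Jacobian at the origin, and it needs these maps to be injective. Injectivity cannot simply be dropped, since Rosay and Rudin \cite{RR1} constructed a non-degenerate holomorphic map $\CC^k\to\CC^k$ whose image has finite volume. We show that pseudoconvexity can take the place of injectivity.

\begin{thm}\label{volume}
Let $\Omega\subseteq\CC^k$ be a pseudoconvex domain such that $E_\Omega$ vanishes on a non-pluripolar set. Then $\Omega$ has infinite volume, and
\[
A^p(\Omega)=\left\{f\in\mathcal O(\Omega):\int_\Omega|f|^p<\infty\right\}=\{0\}
\]
for every $0<p<\infty$.
\end{thm}

This is a special case of a result on Stein manifolds.

\begin{defn}
Let $0<p<\infty$. A {\it $p$-density} on $X$ is a non-zero measure which, in holomorphic coordinates near each point, is $|f|^p$ times Lebesgue measure for some holomorphic function $f$.
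\end{defn}

A non-zero element of $A^p(\Omega)$ defines a $p$-density of finite mass. A non-zero holomorphic section $\sigma$ of $K_X^{\otimes m}$ defines the $2/m$-density $|\sigma|^{2/m}$.

\begin{thm}\label{stein}
Let $X$ be a connected Stein manifold which carries a $p$-density of finite mass for some $0<p<\infty$. Then $\{E_X=0\}$ is pluripolar. In particular, $X$ is measure hyperbolic.
\end{thm}

Let $F:Y\to X$ be a holomorphic map between $k$-dimensional manifolds which is non-degenerate, i.e., has rank $k$ somewhere. If $E_Y\equiv 0$, then $E_X$ vanishes at the images of the regular points of $F$, hence on an open set. When there is such a map with $Y=\CC^k$, the manifold $X$ is called {\it dominable}; every Oka manifold is dominable. Thus we get:

\begin{cor}
Let $Y$ be $\CC^k$, $\CC\times\DD^{k-1}$ or a Short $\CC^k$, and let $F:Y\to\CC^k$ be a non-degenerate holomorphic map. Then every pseudoconvex domain containing $F(Y)$ has infinite volume and trivial $p$-Bergman spaces. In particular, this holds for every pseudoconvex Oka domain.
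\end{cor}

\begin{cor}
A dominable Stein manifold has no non-zero square integrable holomorphic $k$-form. Every Stein domain in a compact complex manifold of non-negative Kodaira dimension, such as a torus or a K3 surface, is measure hyperbolic and is not dominable.
\end{cor}

\no
{\it A remark on related work:} Eisenman measures of unbounded domains of finite volume were discussed by Graham and Wu \cite{GW}. Thm.\ \ref{stein} has an algebraic model. If $D$ is a smooth ample divisor in a projective manifold $M$ of non-negative Kodaira dimension, then $K_M+D$ is big, and $M\setminus D$ is measure hyperbolic by the method of Carlson--Griffiths \cite{CG} and Sakai \cite{S}. That method builds a negatively curved volume form from a large supply of sections. In Thm.\ \ref{stein} only one section is given, and Yuan \cite{Yu} recently showed that the Bergman space of a pseudoconvex domain can be one-dimensional.

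\medskip
Following Cheng--Yau \cite{CY2} and Mok--Yau \cite{MY}, we exhaust $X$ by strictly pseudoconvex sets and consider their complete K\"ahler--Einstein metrics. The volume forms decrease, and the task is to show that their limit is not zero. Suppose it is zero. Using the finite mass, we find two members of the exhaustion whose volume forms have a large and nearly constant ratio on most of a geodesic ball. On the other hand, each infinitesimal step of the exhaustion changes the logarithm of the volume form by a non-negative solution of $\Delta q=q$, and such a solution cannot be nearly constant. The difficulty is to add up these steps while the metric changes. We do this in Prop.\ \ref{growth}, after adding a large fixed form to all the metrics. The resulting equation is of the type studied by Berman \cite{B} for a different purpose.

\medskip
Our hypothesis concerns the Kobayashi--Eisenman volume, and we do not settle the corresponding problem for the Kobayashi metric.

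\medskip
\no
{\it Question:} Does every pseudoconvex domain with identically vanishing Kobayashi metric have infinite volume?

\medskip
\no
By Thm.\ \ref{stein}, a counterexample would be measure hyperbolic. Measure hyperbolic projective manifolds with vanishing Kobayashi metric were recently constructed by Wu and Zhou \cite{WZ}.

\section{Monge--Amp\`ere equations along an exhaustion}\label{MA}

For a K\"ahler form $g$ we write $\Delta u=\tr_g\ddb u$ and $|\nabla u|^2=\tr_g(i\partial u\wedge\bar\partial u)$. Distances are normalized so that $\Delta$ is the Laplace--Beltrami operator. Volumes $|\cdot|$ and averages $\fint$ are taken with respect to $g^k$. If $h$ is another K\"ahler form, then
\begin{equation}\label{trace}
|\nabla u|_g^2\leq|\nabla u|_h^2\,\tr_g h.
\end{equation}
We use four standard facts about a complete $g$ with $\Ric g\geq-g$. The constants depend only on $k$, and in (R3) also on $A$.
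\begin{itemize}
\item[(R1)] (Bishop--Gromov) $|B(y,R)|\leq C(R/r)^{2k}e^{CR}|B(y,r)|$ for $0<r\leq R$.
\item[(R2)] (\cite{Bu}) $\fint_B|u-\fint_Bu|\leq Cr\fint_B|\nabla u|$ on every ball $B$ of radius $r\leq1$.
\item[(R3)] (\cite{LS}) If $r\leq 1$, $u\geq0$ is locally Lipschitz and $\Delta u\geq-Ar^{-2}u$ weakly on $B(y,r)$, then $u(y)\leq C\fint_{B(y,r)}u$.
\item[(R4)] (\cite{CY1}) If $q\geq0$ and $\Delta q=q$ on the whole manifold, then $|\nabla q|\leq\gamma q$, where $\gamma=\gamma(k)\geq1$.
\end{itemize}
The last two follow from the usual statements for subharmonic and for harmonic functions, applied to $u(y)\cosh(\sqrt A\,s/r)$ and $q(y)\cos s$ on the product with $\mathbb R$.

From now on $X$ is a connected Stein manifold, $\rho$ is a smooth strictly plurisubharmonic (psh) Morse exhaustion of $X$, and $X_t=\{\rho<t\}$. We call $t$ {\it regular} if it is a regular value of $\rho$. The sets $X_t$ need not be connected.

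Let $b\leq\infty$. Suppose that a K\"ahler form $\omega$ and a smooth positive volume form $\Xi$ are given on $X_b$, with $\omega+\Ric\Xi\geq0$, where $\Ric\Xi=-\ddb\log\Xi$. For regular $t<b$, the metric $\omega-(k+1)\ddb\log(t-\rho)$ on $X_t$ is complete and has bounded geometry. Its volume form is $(t-\rho)^{-k-1}\Xi$ times a smooth positive function on $\overline{X}_t$. By the theorem of Cheng and Yau \cite[Thm.\ 4.4]{CY2} (see also \cite{vC}), there is a smooth function $w_t=-(k+1)\log(t-\rho)+O(1)$ on $X_t$ such that
\begin{equation}\label{eq}
g_t=\omega+\ddb w_t \text{ is a complete K\"ahler metric and } g_t^k=e^{w_t}\Xi.
\end{equation}
Note that $\Ric g_t=-g_t+\omega+\Ric\Xi\geq-g_t$. We put $w_t=+\infty$ outside $X_t$.

A smooth function $u$ with $\omega+\ddb u>0$ is a {\it subsolution} if $(\omega+\ddb u)^k\geq e^u\Xi$, and a {\it supersolution} if the opposite inequality holds. If $u$ is a subsolution and $v$ is a supersolution, then $u\leq v$ at every local maximum of $u-v$. We refer to this as {\it comparison}. It shows that $w_t$ decreases as $t$ increases. We need to know that there is no jump, even at a critical value.

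\begin{lem}\label{cont}
Let $c<b$. As $t\to c$ through regular values, $w_t$ converges locally uniformly on $X_c$. If $c$ is regular, then $w_t\to w_c$ in $C^\infty_{\rm loc}(X_c)$, and for each $M$ the sets $\{w_t\leq M\}$, with $t$ close to $c$, lie in a fixed compact subset of $X_c$.
\end{lem}

\begin{proof}
Fix $b'\in(c,b)$. We work on $\{\rho\leq b'\}$ with $t<b'$, and the constants do not depend on $t$ or on the small number $\delta>0$ below.

Let $\ell$ be smooth away from the critical points of $\rho$ and equal to $\log|z|^2$ in coordinates centred at each of them. Since $\rho$ is Morse, $e^\ell$ is comparable to $|d\rho|^2$. Choose $C$ so that $\ell+C\rho$ is psh. The $k$-th power of $-\ddb\log(t'-\rho)$ is at least a constant times $|d\rho|^2(t'-\rho)^{-k-1}\Xi$. So for large $C'$ the function $\ell+C\rho-(k+1)\log(t'-\rho)-C'$ is a subsolution on $X_{t'}$ away from the critical points, where it is $-\infty$. Comparing it with $w_t$ and letting $t'\downarrow t$, we get
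\begin{equation}\label{lower}
w_t\geq\log|d\rho|^2-(k+1)\log(t-\rho)-C\quad\text{on }X_t.
\end{equation}

Now let $\rho(y)=c-\delta$ and $|t-c|<\delta/2$. Using finitely many charts, we have on a coordinate ball of fixed radius about $y$
\[
\rho(z)\leq\rho(y)+\nabla\rho(y)\cdot(z-y)+L|z-y|^2,
\]
where the gradient is Euclidean and $L$ is a large constant. The right side is less than $c-\delta/2$ exactly on a ball $\{|z-z_0|<R\}$ with
\[
R^2=\frac{|\nabla\rho(y)|^2}{4L^2}+\frac{\delta}{2L},\qquad R^2-|y-z_0|^2=\frac{\delta}{2L}.
\]
For large $L$ this ball is relatively compact in the chart, and hence in $X_t$. On it, $v=\log R^2-(k+1)\log(R^2-|z-z_0|^2)$ satisfies $\omega\leq C\ddb v$ and $(\ddb v)^k\leq Ce^v\Xi$. Thus $v+C$ is a supersolution, and comparison gives
\[
w_t(y)\leq\log(|d\rho(y)|^2+\delta)-(k+1)\log\delta+C.
\]
Since $\rho$ is Morse, $\delta\leq C|d\rho|^2$ on $\{\rho=c-\delta\}$ for small $\delta$. Together with (\ref{lower}), this shows that on this level set
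\begin{equation}\label{level}
w_t=\log|d\rho|^2-(k+1)\log\delta+O(1)\geq k\log(1/\delta)-C.
\end{equation}

Choose $C_0>0$ so that the constant $-C_0$ is a subsolution; then $w_t\geq-C_0$. Let $0<\epsilon<1$. By concavity of $\log\det$, the function $(1-\epsilon)w_t-\epsilon C_0$ is a subsolution. If $\delta$ is small and $t,t'$ are regular values within $\delta/2$ of $c$, then by (\ref{level}) this function is at most $w_{t'}$ on $\{\rho=c-\delta\}$. By comparison,
\[
w_t-w_{t'}\leq\epsilon(w_t+C_0)\quad\text{on }X_{c-\delta}.
\]
By monotonicity, the $w_t$ are bounded on each compact subset of $X_c$ as $t\to c$. This proves the first assertion.

Embed $X$ in some $\CC^n$, so that $X_{b'}$ lies in a ball. Yau's Schwarz lemma \cite{Ya} for the inclusion of $(X_t,g_t)$ in this ball gives $g_t\geq\omega/C$. By (\ref{eq}), the $g_t$ are then uniformly equivalent to $\omega$ on compact subsets of $X_c$. The interior $C^{2,\alpha}$ estimate \cite{W} and the Schauder estimates give convergence in $C^\infty_{\rm loc}$. The last assertion follows from (\ref{lower}).
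\end{proof}

The next lemma adds up the infinitesimal steps of the exhaustion.

\begin{lem}\label{mono}
Let $\eta\geq0$ be continuous on $X_b$ with $\int\eta\,\Xi<\infty$. Let $\Theta$ be a continuous function on $\mathbb R$ which vanishes near $+\infty$, and let $\Phi(s)=\int_0^s\Theta(\xi)e^\xi\,d\xi$. Suppose that
\[
\int_{X_t}\Theta(w_t)\,q\,\eta\,g_t^k\leq0
\]
for every regular $t<b$ and every $q\geq0$ with $\Delta_{g_t}q=q$ on $X_t$. Then $J(t)=\int_{X_b}\Phi(w_t)\,\eta\,\Xi$ is a non-decreasing function of the regular value $t$.
\end{lem}

\begin{proof}
The level sets of $\rho$ have measure zero. By Lemma \ref{cont} and dominated convergence, $J$ extends continuously to all $t<b$. The critical values are discrete, so it suffices to consider an interval $[t',t'']$ of regular values.

Choose a finite set $P$ which meets every component of $X_{t'}$. It then meets every component of $X_t$ for $t\in[t',t'']$. The function $m(t)=t-\sum_{y\in P}w_t(y)$ is continuous and strictly increasing. For $t_n\downarrow t$ put
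\[
q_n=\frac{w_t-w_{t_n}}{m(t_n)-m(t)}\quad\text{on }X_t.
\]
Then $q_n\geq0$, and $q_n\leq1$ on $P$. Taking logarithms in (\ref{eq}) and subtracting, we get
\[
\int_0^1\Delta_{(1-s)g_t+sg_{t_n}}q_n\,ds=q_n.
\]
The coefficients of this linear equation converge in $C^\infty_{\rm loc}$ to those of $\Delta_{g_t}$. By Harnack's inequality and the Schauder estimates, a subsequence of $q_n$ converges locally uniformly to some $q\geq0$ with $\Delta_{g_t}q=q$. By Lemma \ref{cont}, $\Phi(w_{t_n})-\Phi(w_t)$ is supported in a fixed compact subset of $X_t$ for large $n$. So along the subsequence
\[
\frac{J(t_n)-J(t)}{m(t_n)-m(t)}\longrightarrow-\int_{X_t}\Theta(w_t)\,q\,\eta\,g_t^k\geq0.
\]
Hence $J$, as a continuous function of $m$, has non-negative lower right derivative everywhere. It is therefore non-decreasing.
\end{proof}

\section{A growth inequality}

Fix a volume form $\Xi_0$ on $X$ with $\omega_0=-\Ric\Xi_0>0$. One is obtained by multiplying any volume form by $e^{\chi\circ\rho}$, with $\chi$ convex and rapidly increasing. Let $\varphi_t$ be the solutions of (\ref{eq}) for $(\omega_0,\Xi_0)$. Then
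\[
h_t=\omega_0+\ddb\varphi_t,\qquad h_t^k=e^{\varphi_t}\Xi_0,\qquad\Ric h_t=-h_t,
\]
so $h_t$ is the complete K\"ahler--Einstein metric of $X_t$.

Now fix a regular value $b$ and a number $\Lambda>1$. We apply Section \ref{MA} a second time, on $X_b$, with $\omega=\Lambda h_b$ and $\Xi=(\Lambda h_b)^k$. In the rest of the article $w_t$ and $g_t$ refer to this choice:
\begin{equation}\label{twist}
g_t=\Lambda h_b+\ddb w_t,\qquad g_t^k=e^{w_t}(\Lambda h_b)^k.
\end{equation}
For regular $t<t'<b$, the functions $0$ and $\varphi_{t'}-\varphi_b-k\log\Lambda$ are subsolutions of (\ref{twist}) which are bounded on $X_t$. Since $\varphi_t\geq\varphi_b$, the function $\Lambda(\varphi_t-\varphi_b)$ is a supersolution, and it exceeds $w_t$ near $\partial X_t$. Comparison and Lemma \ref{cont} give
\begin{equation}\label{sandwich}
\max\{0,\ \varphi_t-\varphi_b-k\log\Lambda\}\leq w_t\leq\Lambda(\varphi_t-\varphi_b)\quad\text{on }X_t.
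\end{equation}
In particular $w_t\to0$ pointwise on $X_b$ as $t\uparrow b$.

The following proposition prevents $w_a$ from staying close to a large constant $T$. Its constant is independent of $T$, $a$ and $b$.

\begin{prop}\label{growth}
There is a constant $C=C(k)$ with the following property. Let $2\leq W\leq T$, $N\geq1$ and $\Lambda\geq CWN^2$. Let $\eta\geq0$ be locally Lipschitz on $X_b$, with $|\nabla\eta|_{h_b}\leq N\eta$ and $\int\eta\,h_b^k<\infty$. Then for every regular $a<b$ the function $x=w_a-T$, which is $+\infty$ on $X_b\setminus X_a$, satisfies
\[
\int_{\{x\leq W\}}e^x\eta\,h_b^k\leq5e^{-W}\int_{X_b}\eta\,h_b^k+Ce^{2W}\int_{X_b\cap\{x>W\}}\eta\,h_b^k.
\]
\end{prop}

\begin{proof}
Let $\alpha$ be a smooth non-increasing function with $\alpha=1$ on $(-\infty,W]$, $\alpha=0$ on $[2W,\infty)$ and $|\alpha'|\leq2/W$. Put $\beta(\xi)=e^{2-\xi/W}\alpha(\xi)$. Then
\begin{equation}\label{beta}
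\beta\geq\alpha,\qquad-\beta'\geq\beta/W+|\alpha'|.
\end{equation}
Put $C_1=2k+\gamma^2$, $C_2=e^3\gamma^2C_1$ and $C=4C_2$. Then $\epsilon=N/\sqrt\Lambda$ satisfies $W\epsilon^2\leq1/(4C_2)\leq1$.

\medskip
\no
{\it Step 1:} Let $t<b$ be regular, and let $q\geq0$ solve $\Delta q=q$ on $X_t$. In this step all operators refer to $g_t$, we write $x=w_t-T$, and $\alpha,\beta$ are evaluated at $x$. Thus $\alpha$ and $\beta$ have compact support in $X_t$. Put
\[
\tau=\Lambda\tr_{g_t}h_b,\qquad d\nu=q\,\eta\,g_t^k.
\]
By (\ref{twist}), (\ref{trace}) and (R4),
\[
\Delta x=k-\tau,\qquad|\nabla\eta|\leq\epsilon\sqrt\tau\,\eta,\qquad|\nabla q|\leq\gamma q.
\]
Multiplying the first equation by $\beta q\eta$ and integrating by parts, we get
\[
\int\beta(\tau-k)\,d\nu\leq\int\left(\beta'|\nabla x|^2+\beta|\nabla x|(\gamma+\epsilon\sqrt\tau)\right)d\nu.
\]
Now $|\nabla x|(\gamma+\epsilon\sqrt\tau)\leq|\nabla x|^2/W+W\gamma^2/2+\tau/2$. So (\ref{beta}) gives
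\begin{equation}\label{first}
\int\left(\alpha\tau+|\alpha'||\nabla x|^2\right)d\nu\leq C_1W\int\beta\,d\nu.
\end{equation}
Next multiply $q=\Delta q$ by $\alpha\eta$ and integrate by parts. By the Cauchy--Schwarz inequality and (\ref{first}),
\begin{align*}
\int\alpha\,d\nu&\leq\gamma\int\left(|\alpha'||\nabla x|+\epsilon\alpha\sqrt\tau\right)d\nu\\
&\leq\gamma\left(C_1W\int\beta\,d\nu\right)^{1/2}\left(\int(|\alpha'|+\epsilon^2\alpha)\,d\nu\right)^{1/2}\\
&\leq\frac{e^{-3}}4\int\beta\,d\nu+C_2W\int(|\alpha'|+\epsilon^2\alpha)\,d\nu.
\end{align*}
Since $C_2W\epsilon^2\leq1/4$, we have shown that
\[
\int\theta(x)\,d\nu\leq0,\quad\text{where}\quad\theta=\frac34\alpha-\frac{e^{-3}}4\beta-C_2W|\alpha'|.
\]

\medskip
\no
{\it Step 2:} Put $\Psi(s)=\int_{-T}^s\theta(\xi)e^\xi\,d\xi$. By Step 1 and Lemma \ref{mono}, with $\Theta(s)=\theta(s-T)$, the integral $\int_{X_b}\Psi(w_t-T)\,\eta\,h_b^k$ is non-decreasing in $t$. By (\ref{sandwich}) and dominated convergence it tends to $0$ as $t\uparrow b$. Hence
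\begin{equation}\label{Psi}
\int_{X_b}\Psi(w_a-T)\,\eta\,h_b^k\leq0.
\end{equation}
We have $\theta(\xi)\geq-e^{-1-\xi/W}$ for $\xi\leq-W$, $\theta\geq1/2$ on $[-W,W]$, $\theta\geq-2C_2$ on $[W,2W]$, and $\theta=0$ on $[2W,\infty)$. Also $\int_{-\infty}^{-W}e^{-1-\xi/W+\xi}\,d\xi\leq2e^{-W}$. Therefore
\[
2\Psi(s)\geq e^s-5e^{-W}\ \text{ for }-T\leq s\leq W,\qquad2\Psi(s)\geq-4C_2e^{2W}\ \text{ for }s>W.
\]
Since $w_a\geq0$, inserting these bounds in (\ref{Psi}) proves the proposition.
\end{proof}

\section{Volume of Stein manifolds: Proof of Thms.\ \ref{volume} and \ref{stein}}

Let $\mu$ be a $p$-density on $X$ with $\mu(X)=1$. Its zero set $Z$ is a proper analytic subset of $X$. For regular $t$ put
\[
f_t=\mu/h_t^k,\qquad H_t=|\nabla\log f_t|_{h_t}.
\]
Since $\mu$ is Ricci flat off $Z$ and $\Ric h_t=-h_t$, we have
\begin{equation}\label{potential}
-\ddb\log f_t=h_t\quad\text{on }X_t\setminus Z.
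\end{equation}
In this section the constants may depend on $X$ and $\mu$, but not on $t$. We begin with three lemmas.

\begin{lem}\label{energy}
We have $\int_{X_t}H_t^2\,d\mu\leq k$. Further, if $g$ is a K\"ahler form on an open subset of $X_t\setminus Z$ and $\chi$ is a Lipschitz function with compact support in that set, then
\begin{equation}\label{cacc}
\int\chi^2\,(\tr_gh_t)\,g^k\leq4\int|\nabla\chi|_g^2\,H_t^2\,g^k.
\end{equation}
\end{lem}

\begin{proof}
As $h_t$ is complete, there are compactly supported Lipschitz functions $0\leq\chi_n\uparrow1$ on $X_t$ with $|\nabla\chi_n|_{h_t}\leq1/n$. Multiply $-\Delta_{h_t}\log f_t=k$ by $\chi_n^2(f_t-\epsilon)_+$, whose support misses $Z$, and integrate by parts. For $I=\int_{\{f_t>\epsilon\}}\chi_n^2H_t^2\,d\mu$ this gives $I\leq k+2\sqrt I/n$. Letting $n\to\infty$ and then $\epsilon\to0$ proves the first assertion.

For the second, $\tr_gh_t=-\Delta_g\log f_t$ by (\ref{potential}). Integration by parts and (\ref{trace}) bound the left side of (\ref{cacc}) by $2\int|\chi||\nabla\chi|_gH_t(\tr_gh_t)^{1/2}g^k$. Now apply the Cauchy--Schwarz inequality.
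\end{proof}

Taking $g=\omega_0$, we get for each compact $K\subseteq X\setminus Z$ and all large $t$
\begin{equation}\label{mass}
\int_K(\tr_{\omega_0}h_t)\,\omega_0^k\leq C_K.
\end{equation}

\begin{lem}\label{compact}
Let $t_j\to\infty$ be regular. Let $u_j$ be uniformly bounded measurable functions on $X$ which are locally Lipschitz on $X_{t_j}$, with $|\nabla u_j|_{h_{t_j}}\leq C$. Then a subsequence converges in $L^1(\mu)$.
\end{lem}

\begin{proof}
By (\ref{trace}) and (\ref{mass}), the sequence is eventually bounded in $W^{1,2}$ on each relatively compact open subset of $X\setminus Z$. By Rellich's theorem a subsequence converges almost everywhere. Since $\mu$ is finite, it converges in $L^1(\mu)$.
\end{proof}

\begin{lem}\label{ball}
There are constants $0<r<1/10$ and $C$, and for all large regular $t$ a point $y_t\in X_t$, such that the $h_t$-balls $B_t(s)=B(y_t,s)$ satisfy
\[
B_t(10r)\cap Z=\emptyset,\qquad H_t\leq C\text{ on }B_t(10r),\qquad\mu(B_t(r))\geq1/C.
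\]
\end{lem}

\begin{proof}
All metric notions here refer to $h_t$. Fix a coordinate ball $U\subset\subset X\setminus Z$. The distance between $y,y'\in U$ is at most
\[
C\int_0^1(\tr_{\omega_0}h_t)^{1/2}\big((1-s)y+sy'\big)\,ds.
\]
By (\ref{mass}), its integral over $U\times U$ is bounded. So there are $R$, independent of $t$, and $y'\in U$ with $\mu(B(y',R))\geq\mu(U)/2$. Put $V=|B(y',R)|$. By (R1), balls of a fixed radius centred in $B(y',R+3)$ have volume comparable to $V$.

By (\ref{potential}), the functions $u=\max\{f_t,\epsilon\}$ satisfy $\Delta u\geq-ku$. Since $\int f_t\,h_t^k\leq1$, (R3) gives
\begin{equation}\label{sup}
f_t\leq C/V\quad\text{on }B(y',R+3).
\end{equation}
Put $\lambda=2/p$. Locally $f_t^\lambda=|\sigma|^2$, where $\sigma$ is a holomorphic section of a Hermitian line bundle with curvature $\lambda h_t$. As $\Ric h_t=-h_t$, the Bochner formulas give
\[
\Delta|\sigma|^2=|\nabla\sigma|^2-k\lambda|\sigma|^2,\qquad\Delta|\nabla\sigma|^2\geq-\big((k+2)\lambda+1\big)|\nabla\sigma|^2.
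\]
The first formula shows that $|\nabla\sigma|^2$ is a globally defined function. Integrated against the square of a cut-off function, it gives $\int_{B(y,1)}|\nabla\sigma|^2\leq C\int_{B(y,2)}|\sigma|^2$. The second formula, (R3), (R1) and (\ref{sup}) then show that
\[
|\nabla f_t^{1/p}|\leq|\nabla\sigma|\leq CV^{-1/p}\quad\text{on }B(y',R+1).
\]
Choose $y_t\in B(y',R)$ with $f_t(y_t)\geq\mu(U)/(2V)$. For a small $r$ independent of $t$, it follows that $f_t\geq1/(CV)$ on $B_t(10r)$. All three assertions follow, since $H_t=p|\nabla f_t^{1/p}|/f_t^{1/p}$ and $|B_t(r)|\geq V/C$.
\end{proof}

\subsection*{Proof of Thm.\ \ref{stein}}
The $\omega_0$-psh functions $\varphi_t$ decrease to a function $\varphi$ on $X$, which is either $\omega_0$-psh or identically $-\infty$. A holomorphic map $F$ from a neighbourhood of $\overline\BB$ to $X$ sends $\BB$ into some $X_t$. By the Ahlfors--Schwarz lemma for volume forms \cite[\S2.4]{K},
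\[
F^*(e^\varphi\Xi_0)\leq F^*h_t^k\leq h_\BB^k,
\]
where $h_\BB$ is the complete metric on $\BB$ with $\Ric h_\BB=-h_\BB$. It follows that $\{E_X=0\}\subseteq\{\varphi=-\infty\}$. So it suffices to show that $\varphi\not\equiv-\infty$. We assume that $\varphi\equiv-\infty$ and reach a contradiction in four steps.

\medskip
\no
{\it Step 1: Two volume forms with nearly constant ratio.}
Put $s_t=-\log f_t(y_t)$ and $v_t=-\log f_t-s_t$, so that $h_t^k=e^{s_t+v_t}\mu$ off $Z$. By Lemma \ref{ball}, $|v_t|\leq C$ on $B_t(10r)$. Hence
\begin{equation}\label{comparable}
C^{-1}\mu\leq e^{-s_t}h_t^k\leq C\mu\quad\text{on }B_t(10r).
\end{equation}
Our assumption means that $f_t\to\infty$ off $Z$, and so in $\mu$-measure. Since $\mu(B_t(r))\geq1/C$, it follows that $s_t\to-\infty$.

Let $d_t$ be the $h_t$-distance from $y_t$, with $d_t=\infty$ outside the component of $X_t$ containing $y_t$. Consider the functions
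\[
\min\{d_t,10r\}\quad\text{and}\quad v_t\min\{1,(10-d_t/r)_+\},
\]
the second being $0$ outside $B_t(10r)$. By Lemma \ref{compact}, both converge in $L^1(\mu)$ along some sequence of regular values $t_j\uparrow\infty$. Passing to a subsequence, we may assume that $s_{t_j}-s_{t_{j+1}}\to\infty$. We suppress the index $j$ and write
\[
a=t_j,\qquad b=t_{j+1},\qquad T=s_a-s_b,\qquad u=\varphi_b-\varphi_a+T.
\]
Note that $u=v_b-v_a$ on $X_a\setminus Z$. The convergence of the first function shows that $\mu(B_a(8r)\setminus B_b(9r))\to0$ and
\begin{equation}\label{balls}
\mu\big(B_b(2r)\setminus B_a(3r)\big)\to0
\end{equation}
as $j\to\infty$. The convergence of the second then gives, for every $\epsilon>0$,
\begin{equation}\label{measure}
\mu\big(B_a(8r)\cap\{|u|>\epsilon\}\big)\to0.
\end{equation}

\medskip
\no
{\it Step 2: A pointwise bound for $u$.} We claim that
\begin{equation}\label{hartogs}
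\limsup_{j\to\infty}\ \sup_{B_a(5r)}u\leq0.
\end{equation}
In this step and the next, operators, balls and averages refer to $h_a$. Apply Lemma \ref{energy} with $t=b$ and $g=h_a$, taking for $\chi$ a cut-off function of $d_a$ which equals $1$ on $B_a(7r)$ and is supported in $B_a(8r)$. In view of (\ref{comparable}), this gives
\[
\fint_{B_a(7r)}\left(H_b^2+\tr_{h_a}h_b\right)\leq C.
\]
By (\ref{trace}), $|\nabla u|\leq H_b(\tr_{h_a}h_b)^{1/2}+H_a$, so $\fint_{B_a(7r)}|\nabla u|\leq C$. By (\ref{measure}) and (\ref{comparable}), $|u|\leq1$ on at least half of $B_a(7r)$ for large $j$. Hence (R2) gives $\fint_{B_a(7r)}|u|\leq C$.

Next, $\Delta u=\tr_{h_a}h_b-k\geq-k$. So for $0<\delta\leq r$ we can apply (R3) to $u_++\delta^2$ and get
\[
u(y)\leq C\delta^2+C\fint_{B(y,\delta)}u_+,
\]
with $C$ independent of $\delta$. Taking $\delta=r$ and using (R1), we see that $u\leq C$ on $B_a(6r)$. Together with (\ref{measure}), this gives $\fint_{B_a(6r)}u_+\to0$. Now use the same inequality, and (R1), with an arbitrary fixed $\delta$. It shows that the left side of (\ref{hartogs}) is at most $C\delta^2$. This proves the claim.

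\medskip
\no
{\it Step 3: Bounds for $w_a$.} Fix a large number $W$, and put $N=W^2$ and $\Lambda=W^6$. From now on $j$ is large depending on $W$, while the constants depend neither on $W$ nor on $j$. Let $w_a$ and $g_a$ be as in (\ref{twist}), and put $x=w_a-T$. Then
\[
g_a=\Lambda h_a+\ddb(x+\Lambda u),\qquad g_a^k=e^{x+u}(\Lambda h_a)^k.
\]
The inequality between arithmetic and geometric means gives
\[
\Delta(x+\Lambda u)\geq k\Lambda\left(e^{(x+u)/k}-1\right).
\]
Put $\zeta=(x+\Lambda u-1)_+$. By (\ref{hartogs}) we have $u\leq1/\Lambda$ on $B_a(5r)$. So $x+u\geq\zeta$ at the points of this ball where $\zeta>0$. Therefore
\[
\Delta\zeta\geq\zeta^2/(2k)\quad\text{weakly on }B_a(5r).
\]
Let $\chi$ be a cut-off function of $d_a$ which equals $1$ on $B_a(4r)$ and is supported in $B_a(5r)$. Testing with $\chi^6\zeta$, we get
\[
\frac1{2k}\int\chi^6\zeta^3\leq\int\left(6\chi^5\zeta|\nabla\chi||\nabla\zeta|-\chi^6|\nabla\zeta|^2\right)\leq9\int\chi^4\zeta^2|\nabla\chi|^2.
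\]
By H\"older's inequality and (R1), $\fint_{B_a(4r)}\zeta^3\leq C$. By (R3), $\zeta\leq C$ on $B_a(3r)$.

Let $G=B_a(3r)\cap\{|u|\leq1/\Lambda\}$. The bound for $\zeta$ and the lower bound in (\ref{sandwich}) show that
\begin{equation}\label{plateau}
-1-k\log\Lambda\leq x\leq C\quad\text{on }G.
\end{equation}
By (\ref{balls}) and (\ref{measure}),
\begin{equation}\label{most}
\mu(B_b(2r)\setminus G)\to0\quad\text{as }j\to\infty.
\end{equation}

\medskip
\no
{\it Step 4: The contradiction.} Put $\eta=\exp(-N(d_b-r)_+)$ on $X_b$, and let $dV=e^{-s_b}h_b^k$. By (\ref{comparable}) and (R1), $\int_{B_b(R)}dV\leq Ce^{CR}$ for all $R>0$. So for large $W$,
\[
\int_{X_b}\eta\,dV\leq C,\qquad\int_{X_b\setminus B_b(2r)}\eta\,dV\leq Ce^{-rW^2/2}.
\]
For large $W$ we also have $G\subseteq\{x\leq W\}$. Using (\ref{comparable}), (\ref{plateau}), (\ref{most}) and $\mu(B_b(r))\geq1/C$, we get
\begin{align*}
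\liminf_{j\to\infty}\int_{\{x\leq W\}}e^x\eta\,dV&\geq W^{-6k}/C,\\
\limsup_{j\to\infty}\int_{X_b\cap\{x>W\}}\eta\,dV&\leq Ce^{-rW^2/2}.
\end{align*}
Since $\Lambda=W\cdot WN^2$ and $T\to\infty$, Prop.\ \ref{growth} applies when $W$, and then $j$, is large. Letting $j\to\infty$ in it, we obtain
\[
W^{-6k}\leq Ce^{-W}+Ce^{2W-rW^2/2}.
\]
This is false for large $W$. Hence $\varphi\not\equiv-\infty$. \qed

\subsection*{Proof of Thm.\ \ref{volume}}
A pseudoconvex domain $\Omega$ is Stein. If $f\in A^p(\Omega)$ is not identically zero, then $|f|^p$ times Lebesgue measure is a $p$-density of finite mass. By Thm.\ \ref{stein}, $\{E_\Omega=0\}$ is then pluripolar, contrary to the hypothesis. So $A^p(\Omega)=\{0\}$. In particular $1\notin A^p(\Omega)$, which means that the volume of $\Omega$ is infinite. \qed

\section{Examples}\label{examples}
Throughout this section $k\geq2$.

\subsection*{Example 1:} {\it Increasing unions.} Let $\Omega\subseteq\CC^k$ be an increasing union of domains $\Omega_j$ with a common squeezing constant $c>0$, for instance biholomorphic images of $\BB$. This means that for each $y\in\Omega_j$ there is an injective holomorphic map $F_j:\Omega_j\to\BB$ with $F_j(y)=0$ and $c\BB\subseteq F_j(\Omega_j)$. The $\Omega_j$ are pseudoconvex \cite{Ye}, and so is $\Omega$ by the Behnke--Stein theorem.

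Suppose that the Kobayashi metric satisfies $\kappa_\Omega(y,\xi)=0$ for some $\xi\neq0$. The matrices $F_j'(y)$ are bounded by Cauchy's estimates, and $|F_j'(y)\xi|\leq\kappa_{\Omega_j}(y,\xi)\to0$. So $\det F_j'(y)\to0$, and the maps $z\mapsto F_j^{-1}(cz)$ show that $E_\Omega(y)=0$. Thus Thm.\ \ref{volume} contains the theorem of \cite{FP1} on volume and Bergman spaces, and the assertion on volume in \cite[Cor.\ 1.10]{FP2}.

\subsection*{Example 2:} {\it The exceptional set can be a hypersurface.} The domain
\[
\Omega=\{(z_1,z_2):|z_1|<1,\ |z_1^2z_2|<1\}\times\DD^{k-2}
\]
is pseudoconvex, and $z_1^m\in A^p(\Omega)$ whenever $mp>2$. Let $y\in\Omega$ lie on $\{z_1=0\}$. For small $\epsilon$, the domain contains a polydisc centred at $y$ whose first two radii are $\epsilon$ and $\epsilon^{-2}/2$ and whose other radii do not depend on $\epsilon$. Hence $E_\Omega(y)=0$. So in Thm.\ \ref{volume} it is not enough that $E_\Omega$ vanish on a hypersurface.

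\subsection*{Example 3:} {\it Pseudoconvexity is needed.} The image of the map of Rosay and Rudin \cite{RR1} is connected and has finite volume, so it lies in a domain $\Omega$ of finite volume. Then $E_\Omega$ vanishes on an open set. By Thm.\ \ref{volume}, no such $\Omega$ is pseudoconvex. Likewise, ``Stein'' cannot be weakened to ``holomorphically convex'' in Thm.\ \ref{stein}. The product of $\DD^{k-1}$ with an elliptic curve has a non-zero square integrable holomorphic $k$-form, but it is covered by $\DD^{k-1}\times\CC$.

\subsection*{Example 4:} {\it There is no rate of growth.} Rosay and Rudin \cite{RR2} constructed Fatou--Bieberbach domains $\Omega$ for which the volume of $\Omega\cap R\BB$ tends to infinity arbitrarily slowly as $R\to\infty$. Each of them contains a biholomorphic copy of every Short $\CC^k$. So the infinite volume in Thm.\ \ref{volume} cannot be replaced by a rate of growth, even for Short $\CC^k$'s.

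\begin{thebibliography}{99}

\bibitem{B} R. J. Berman, {\it From Monge--Amp\`ere equations to envelopes and geodesic rays in the zero temperature limit}, Math. Z. 291 (2019), 365--394.

\bibitem{Bu} P. Buser, {\it A note on the isoperimetric constant}, Ann. Sci. \'Ecole Norm. Sup. 15 (1982), 213--230.

\bibitem{CG} J. Carlson and P. Griffiths, {\it A defect relation for equidimensional holomorphic mappings between algebraic varieties}, Ann. of Math. 95 (1972), 557--584.

\bibitem{CY1} S. Y. Cheng and S. T. Yau, {\it Differential equations on Riemannian manifolds and their geometric applications}, Comm. Pure Appl. Math. 28 (1975), 333--354.

\bibitem{CY2} S. Y. Cheng and S. T. Yau, {\it On the existence of a complete K\"ahler metric on non-compact complex manifolds and the regularity of Fefferman's equation}, Comm. Pure Appl. Math. 33 (1980), 507--544.

\bibitem{F} J. E. Forn\ae ss, {\it Short $\CC^k$}, Adv. Stud. Pure Math. 42 (2004), 95--108.

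\bibitem{FP1} J. E. Forn\ae ss and R. Pal, {\it Notes on the Short $\CC^k$'s}, arXiv:2104.12413.

\bibitem{FP2} J. E. Forn\ae ss and R. Pal, {\it Increasing sequences of complex manifolds with uniform squeezing constants and their Bergman spaces}, arXiv:2407.02130.

\bibitem{GW} I. Graham and H. Wu, {\it Some remarks on the intrinsic measures of Eisenman}, Trans. Amer. Math. Soc. 288 (1985), 625--660.

\bibitem{K} S. Kobayashi, {\it Hyperbolic complex spaces}, Springer, 1998.

\bibitem{LS} P. Li and R. Schoen, {\it $L^p$ and mean value properties of subharmonic functions on Riemannian manifolds}, Acta Math. 153 (1984), 279--301.

\bibitem{MY} N. Mok and S. T. Yau, {\it Completeness of the K\"ahler--Einstein metric on bounded domains and the characterization of domains of holomorphy by curvature conditions}, Proc. Sympos. Pure Math. 39, Part 1 (1983), 41--59.

\bibitem{RR1} J.-P. Rosay and W. Rudin, {\it Holomorphic maps from $\CC^n$ to $\CC^n$}, Trans. Amer. Math. Soc. 310 (1988), 47--86.

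\bibitem{RR2} J.-P. Rosay and W. Rudin, {\it Growth of volume in Fatou--Bieberbach regions}, Publ. Res. Inst. Math. Sci. 29 (1993), 161--166.

\bibitem{S} F. Sakai, {\it Degeneracy of holomorphic maps with ramification}, Invent. Math. 26 (1974), 213--229.

\bibitem{vC} C. van Coevering, {\it K\"ahler--Einstein metrics on strictly pseudoconvex domains}, arXiv:1101.0186.

\bibitem{W} Y. Wang, {\it On the $C^{2,\alpha}$ regularity of the complex Monge--Amp\`ere equations}, Math. Res. Lett. 19 (2012), 939--946.

\bibitem{WZ} J. Wu and C. Zhou, {\it The Oka locus, the Kobayashi--Eisenman pseudovolume and holomorphic dominability}, arXiv:2612.19985.

\bibitem{Ya} S. T. Yau, {\it A general Schwarz lemma for K\"ahler manifolds}, Amer. J. Math. 100 (1978), 197--203.

\bibitem{Ye} S.-K. Yeung, {\it Geometry of domains with the uniform squeezing property}, Adv. Math. 221 (2009), 547--569.

\bibitem{Yu} Y. Yuan, {\it Pseudoconvex domains in complex Euclidean space with finite-dimensional Bergman spaces}, arXiv:2610.21749.

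\end{thebibliography}

\end{document}
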